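# Riemann sums along stopping times for additive functionals of zero quadratic variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the Markov process associated with a regular, not necessarily symmetric, Dirichlet form. Walsh showed that the integral with respect to an additive functional of zero quadratic variation is a limit of Riemann sums, for almost every starting point and along subsequences of deterministic partitions. We prove that, outside a single exceptional set of starting points, the Riemann sums converge along every sequence of partitions by stopping times with vanishing mesh. The main step bounds the squared increments of $u(X)$ along arbitrary stopping times by the energy of $u$.

**Keywords:** additive functional; Dirichlet form; Dirichlet process; quadratic variation; Riemann sums; stopping time.

## 1. Introduction and main results

A stochastic integral with respect to a semimartingale can be computed from Riemann sums along any sequence of partitions by stopping times whose mesh tends to zero [22]. We show that the same is true in the calculus of Dirichlet forms.

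Let $X$ be the Hunt process associated with a regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$. For $u\in\mathcal F$, Fukushima's decomposition
$$u(X_t)-u(X_0)=M^u_t+N^u_t$$
holds $\mathbf P_x$-a.s. for quasi every (q.e.) $x$. Here $M^u$ is a martingale and $N^u$ is a continuous additive functional of zero energy, in general of unbounded variation. For symmetric forms, Nakao [20] constructed an integral with respect to $N^u$, later extended by Chen, Fitzsimmons, Kuwae and Zhang [5] and by Kuwae [15]. Walsh [23] and, independently, Chen, Ma and Sun [3] removed the symmetry. Under an additional assumption the construction extends to semi-Dirichlet forms [4].

Walsh's integral $f*C=\int_0^\cdot f(X_s)\,dC_s$ is defined, for q.e. starting point, when $f$ is locally in $\mathcal F$ and $C$ belongs to the class $\mathcal N_{f\text{-}loc}$ recalled in Section 2. His main result [23, Theorem 1.1] says that every *deterministic* sequence of partitions tending to the identity has a *subsequence* along which the Riemann sums converge to $f*C$, almost surely, for *$m$-almost every* starting point.

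As he points out, one would like to know that $u(X)$ is a Dirichlet process in Föllmer's sense [6] under $\mathbf P_x$ for q.e. $x$. Results of this kind are available for particular processes. See [7, 8] and the recent paper [1] for Brownian motion, and [14, 17] for diffusions in divergence form. Dirichlet processes along random partitions were studied by Bertoin [2] and, for functions of real semimartingales, by Lowther [16]. For general forms, zero quadratic variation for q.e. starting point is asserted within a proof in the preprint [19], but its sequel [4] works in $\mathbf P_m$-measure and with equally spaced partitions. We know of no general result for stopping times, even for symmetric forms.

A *random partition* is a sequence $\Pi=(0=T_0\le T_1\le\cdots)$ of stopping times increasing to $\infty$; the value $\infty$ is allowed. Its mesh on $[0,t]$ is $|\Pi|_t=\sup_i(T_{i+1}\wedge t-T_i\wedge t)$. Put
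$$S^\Pi_t(f,C)=\sum_i f(X_{T_i})\,(C_{T_{i+1}\wedge t}-C_{T_i\wedge t}),\qquad V^\Pi_t(C)=\sum_i(C_{T_{i+1}\wedge t}-C_{T_i\wedge t})^2,$$
$$\Theta^\Pi_t(f,C)=\sup_{s\le t}\big|S^\Pi_s(f,C)-(f*C)_s\big|+\sup_{s\le t}V^\Pi_s(C)^{1/2}.$$

**Theorem 1.1.** *Let $f\in\mathcal F_{loc}$ and $C\in\mathcal N_{f\text{-}loc}$. There are an exceptional set $\mathcal Z$ and numbers $\delta_n>0$ such that the following holds for every $x\notin\mathcal Z$ and every sequence $(\Pi_n)$ of random partitions.*

*(i) If $|\Pi_n|_t\to0$ in $\mathbf P_x$-probability, then $\Theta^{\Pi_n}_t(f,C)1_{\{t<\zeta\}}\to0$ in $\mathbf P_x$-probability.*

*(ii) If $|\Pi_n|_n\le\delta_n$ $\mathbf P_x$-a.s. for all $n$, then $\mathbf P_x$-a.s., $\Theta^{\Pi_n}_t(f,C)\to0$ for all $t<\zeta$.*

*If $f\in\mathcal F$ is bounded and $C=N^u$ with $u\in\mathcal F$, the restriction $t<\zeta$ can be dropped.*

The set $\mathcal Z$ does not depend on the partitions, and the partitions may depend on $x$. Every deterministic sequence tending to the identity has a subsequence as in (ii). Thus (ii) contains Walsh's convergence theorem, with "q.e." in place of "$m$-a.e.".

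Theorem 1.1 rests on two inequalities. Write $\|u\|_{\mathcal F}^2=\mathcal E_1(u,u)$, and let $K$ be the sector constant of $\mathcal E_1$.

**Theorem 1.2.** *There is a constant $c$, depending only on $K$, such that for all $u\in\mathcal F$, $t>0$ and all stopping times $T_0\le\dots\le T_r\le t$,*
$$\mathbf E_m\sum_{i<r}\big(u(X_{T_{i+1}})-u(X_{T_i})\big)^2\le c\,e^t\|u\|_{\mathcal F}^2. \tag{1.1}$$
*If moreover $f\in\mathcal F$ is bounded and $\mu\le m$ has mass at most $1$, then*
$$\mathbf E_\mu\max_{j\le r}\Big|\sum_{i<j}f(X_{T_i})\big(u(X_{T_{i+1}})-u(X_{T_i})\big)\Big|\le c\,e^t\big(\|f\|_{\mathcal F}+\|f\|_\infty\big)\|u\|_{\mathcal F}. \tag{1.2}$$

Some sector condition is needed. For uniform motion on the circle, the functions $\sin jx$ have bounded $\mathcal E_1$-norm, while the left side of (1.1) can be of order $j$.

Theorem 1.1 settles the point raised in [23], for every regular Dirichlet form.

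**Proposition 1.3.** *Let $u,f\in\mathcal F$ with $f$ bounded. For q.e. $x$, and all random partitions such that $|\Pi_n|_t\to0$ in $\mathbf P_x$-probability for every $t$,*
$$V^{\Pi_n}(u(X))\to[M^u],\qquad S^{\Pi_n}(f,u(X))\to\int_0^\cdot f(X_{s-})\,dM^u_s+f*N^u,$$
*uniformly on compact sets in $\mathbf P_x$-probability.*

The mode of convergence and the class of partitions cannot be improved in the following sense.

**Proposition 1.4.** *Let $X$ be Brownian motion on $\mathbb R$ and $f(x)=x$. There are a periodic $u\in H^1_{loc}(\mathbb R)$ and deterministic partitions with $|\Pi_n|_1\to0$ such that*
$$\mathbf P_0\Big(\sup_n|S^{\Pi_n}_1(f,N^u)|=\infty\Big)>0.$$

Points are not exceptional here, so the convergence in Theorem 1.1(i) need not be almost sure. Letting $n$ depend on the path shows that (i) also fails for random times that are not stopping times. Semi-Dirichlet forms are not treated in this paper.

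The proofs in [5, 23] use time reversal, which does not preserve stopping times. We instead estimate the energy of the conditional expectation of $f(X_s)-f(X_{T_i})$, $T_i\le s<T_{i+1}$, given the present position $X_s$. This function is a sum of pieces living at different scales, which for a nonsymmetric form are nearly orthogonal in one order only. We exploit this by adapting the argument of Gurarii and Gurarii [11] and James [12] for basic sequences in uniformly convex spaces. We also use a Caccioppoli estimate, a Calderón–Zygmund type decomposition given by an obstacle problem, and Nakao's splitting of $v\mapsto\mathcal E(u,fv)$, in the nonsymmetric form found in [3, 23].

Section 2 collects the known facts that we need. Section 3 contains the energy estimate. Theorems 1.2 and 1.1 are proved in Sections 4 and 5, and the two propositions in Section 6.

## 2. Preliminaries

Our setting is that of [23]; see [9, 18, 21] for the general theory. The space $E$ is locally compact, separable and metric. The process $X$ has a Borel transition function, resolvent $(R_\beta)$, lifetime $\zeta$ and cemetery $\partial$, at which functions vanish. Both the resolvent and its dual are sub-Markovian, so $\beta mR_\beta\le m$. We fix $K\ge1$ with $|\mathcal E_1(u,v)|\le K\|u\|_{\mathcal F}\|v\|_{\mathcal F}$.

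Elements of $\mathcal F$ are represented by quasi-continuous Borel versions. Stopping times refer to the usual augmentation of the natural filtration under the measure considered. A set is *exceptional* if it lies in a Borel set that is $\mathbf P_m$-a.s. never hit. It can then be enlarged to a Borel exceptional set that is not hit from any point outside it.

A *nest* is an increasing sequence of nearly Borel finely open sets $G_k$ whose exit times satisfy $\tau_{G_k}\uparrow\zeta$ $\mathbf P_x$-a.s. for q.e. $x$. A function is in $\mathcal F_{loc}$ if, for some nest, it agrees q.e. on each $G_k$ with an element of $\mathcal F$. A process is in $\mathcal N_{f\text{-}loc}$ if, for some nest, it agrees before each $\tau_{G_k}$ with a continuous additive functional of finite energy and zero quadratic variation [23, Definitions 2.4 and 2.5].

We use the following facts. Pathwise statements hold $\mathbf P_x$-a.s. for q.e. $x$, and in (P2) and (P3), $f\in\mathcal F$ is bounded.

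**(P1)** For $u\in\mathcal F$, the process $u(X)$ is càdlàg and $\mathbf E_m[(M^u_t)^2]\le2t\,\mathcal E(u,u)$.

**(P2)** The functions $u=R_1g$, with $g\in L^2(E;m)$ bounded and Borel, are dense in $\mathcal F$. For them $N^u_t=\int_0^t(u-g)(X_s)\,ds$, and $f*N^u$ is the Lebesgue–Stieltjes integral [23, Section 3].

**(P3)** If $u_n\to u$ in $\mathcal F$, then along a subsequence $N^{u_n}\to N^u$ and $f*N^{u_n}\to f*N^u$, uniformly on compact sets [23, Lemmas 3.4 and 3.13].

**(P4)** Let $f\in\mathcal F_{loc}$ and $C\in\mathcal N_{f\text{-}loc}$. There are a nest $(G_k)$ and $f_k,u_k\in\mathcal F$, with $f_k$ bounded and $f=f_k$ q.e. on $G_k$, such that before $\tau_{G_k}$,
$$C=C^k:=N^{u_k}-\int_0^\cdot u_k(X_s)\,ds,\qquad f*C=f_k*C^k$$
[23, Theorem 2.6 and Definition 3.15].

We also need a standard property of the Yosida approximation. Put $R^\beta=\beta R_{\beta+1}$ and $\mathcal E^\beta(u,v)=\beta(u-R^\beta u,v)$ for $u,v\in L^2(E;m)$.

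**Lemma 2.1.** *We have $|\mathcal E^\beta(u,v)|\le K\mathcal E^\beta(u,u)^{1/2}\mathcal E^\beta(v,v)^{1/2}$. If $u\in\mathcal F$, then $\mathcal E^\beta(u,u)\le K^2\|u\|_{\mathcal F}^2$.*

*Proof.* For $v\in\mathcal F$ we have $\mathcal E^\beta(u,v)=\mathcal E_1(R^\beta u,v)$. Hence, for all $u,v\in L^2$,
$$\mathcal E^\beta(u,v)=\mathcal E_1(R^\beta u,R^\beta v)+\beta(u-R^\beta u,v-R^\beta v).$$
This gives the first claim and $\|R^\beta u\|^2_{\mathcal F}\le\mathcal E^\beta(u,u)$. The second claim follows from $\mathcal E^\beta(u,u)\le K\|R^\beta u\|_{\mathcal F}\|u\|_{\mathcal F}$. ∎

## 3. An energy estimate

### 3.1. Notation and elementary inequalities

Let $(S,\pi)$ be a finite measure space and $Q$ a Markov kernel with $\pi Q=\pi$. Put $J(dx,dy)=\pi(dx)Q(x,dy)$, and call a pair $(x,y)$ an *edge*. Write $J[\,\cdot\mid y]$ for conditional expectation under $J$ given $y$. For $u,v\in L^2(\pi)$ set
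$$\nabla v=v(y)-v(x),\qquad Av=J[\nabla v\mid y],$$
$$\mathfrak a(u,v)=\int(u-Qu)v\,d\pi=-\int v(x)\nabla u\,dJ=\int u\,Av\,d\pi,$$
$$\|u\|^2=\mathfrak a(u,u)=\tfrac12\int(\nabla u)^2dJ.$$
Note that $\int Av\,d\pi=0$. The norm of $L^1(\pi)$ is written $\|\cdot\|_1$. We assume that
$$|\mathfrak a(u,v)|\le K\|u\|\,\|v\|, \tag{3.1}$$
and put
$$\kappa=\frac{4+8K^2}{3+4K^2}\in[\tfrac{12}7,2),\qquad\alpha=\tfrac12(1-\log_2\kappa),\qquad\varepsilon=\alpha/4.$$
The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $K$.

Let $s=u+v$ and $d=v-u$. By (3.1),
$$4\mathfrak a(v,u)\ge\|s\|^2-\|d\|^2-2K\|s\|\|d\|\ge\tfrac12\|s\|^2-(1+2K^2)\|d\|^2.$$
The parallelogram law then gives
$$\|u+v\|^2\le\kappa\big(\|u\|^2+\|v\|^2\big)+\frac8{3+4K^2}\,\mathfrak a(v,u). \tag{3.2}$$

For a function $B$, let $\rho_B(a,b)=B(a)-B(b)-B'(b)(a-b)$, where $B'$ is the left derivative. Then
$$AB(v)=B'(v)Av-J[\rho_B(v(x),v(y))\mid y]. \tag{3.3}$$
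For $B(s)=s^+$ this gives $A(v^+)\le1_{\{v>0\}}Av$. Since $A(v^+)$ has integral zero,
$$\|A(v^\pm)\|_1\le2\int_D|Av|\,d\pi\qquad\text{if }v=0\text{ off }D. \tag{3.4}$$

For $0\le v\le1$ put $\mathcal I(v)=(\nabla v)^2\,(v(x)\vee v(y))^{\varepsilon-1}$, read as $0$ if $v(x)=v(y)=0$. For $B(s)=s^{1+\varepsilon}$, Taylor's formula gives $\rho_B(v(x),v(y))\ge\frac\varepsilon2\mathcal I(v)$. Hence
$$\tfrac\varepsilon2J[\mathcal I(v)\mid y]\le(1+\varepsilon)v^\varepsilon Av-A(v^{1+\varepsilon}), \tag{3.5}$$
and by integration
$$\|v\|^2\le\int\mathcal I(v)\,dJ\lesssim\|Av\|_1. \tag{3.6}$$

Finally, by (3.1) and the Riesz theorem, for each $u$ there are $\xi,\xi'\in L^2(J)$ of norm $\lesssim\|u\|$ such that
$$\mathfrak a(v,u)=\int\xi\,\nabla v\,dJ,\qquad\mathfrak a(u,v)=\int\xi'\,\nabla v\,dJ\qquad\text{for all }v. \tag{3.7}$$

### 3.2. Sums over different scales

With $n$ in place of $n^{1-\alpha}$, the next lemma would follow from the Cauchy–Schwarz inequality and (3.6). The gain in the exponent is what we need.

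**Lemma 3.1.** *Let $\chi_k:S\to[0,1]$, $k\in\mathbb Z$, be measurable, with all but finitely many identically zero. Suppose that at most $n\ge1$ of them are nonzero at any point. Then*
$$\Big\|\sum_k2^k\chi_k\Big\|^2\lesssim n^{1-\alpha}\Sigma,\qquad\text{where }\Sigma=\sum_k4^k\|A\chi_k\|_1.$$

*Proof.* Put $p_k=\sum_{j\ge k}\chi_j\in[0,n]$, so that $\sum_k4^k\|Ap_k\|_1\lesssim\Sigma$. For $U=(s,t]\subset(0,\infty)$ define
$$\Psi_U=\sum_k2^k\big[(p_k-s)^+-(p_k-t)^+\big]\ge0.$$
This is additive in $U$, and $\Psi_{(0,t]}=2\sum_k2^k\chi_k$ for $t\ge n$.

*Step 1: short intervals.* We claim that for disjoint intervals $U$ of length at most $1$,
$$\sum_U\|\Psi_U\|^2\lesssim n^\varepsilon\Sigma. \tag{3.8}$$
Fix an edge. For $0<r<1$ let $\chi_j^r=(1-r)\chi_j(x)+r\chi_j(y)$, and define $p_k^r$ and $\Psi_U^r$ from these numbers. For almost every $r$,
$$\frac d{dr}\Psi^r_U=\sum_jc_j(U)\nabla\chi_j,\qquad c_j(U)=\sum_{k\le j}2^k1_U(p^r_k).$$
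Let $w_j=(\chi^r_j)^{1-\varepsilon}\le1$. At most $2n$ of the $w_j$ are nonzero, and $w_j=0$ forces $\nabla\chi_j=0$.

The indices $j$ with $p^r_j\in U$ form an interval $\mathcal J$ of integers, bounded above. We may assume it is nonempty. We have $\sum_{\mathcal J}\chi^r_j\le2$, so $\sum_{\mathcal J}w_j\le2n^\varepsilon$ by Hölder's inequality. Also $c_j(U)=0$ below $\mathcal J$, and $c_j(U)\le2^{1+\min(j,\max\mathcal J)}$ for all $j$. Hence
$$\sum_jw_j2^{-j}c_j(U)\le6n^\varepsilon.$$
By the Cauchy–Schwarz inequality and $\sum_Uc_j(U)\le2^{j+1}$,
$$\sum_U\Big(\frac d{dr}\Psi^r_U\Big)^2\le12n^\varepsilon\sum_{j:\,w_j>0}4^j(\nabla\chi_j)^2(\chi_j^r)^{\varepsilon-1}.$$
Integrating in $r$ gives $\sum_U(\nabla\Psi_U)^2\le12\varepsilon^{-1}n^\varepsilon\sum_j4^j\mathcal I(\chi_j)$. Now (3.6) yields (3.8).

*Step 2: adjacent intervals.* Let $U=(s,t]$ and $U'=(t,t']$. Let $\rho_k(t)$ be $\rho_B(p_k(x),p_k(y))$ for $B=(\cdot-t)^+$. Thus $\rho_k(t)=(p_k(x)-t)^+$ if $p_k(y)\le t$, and $\rho_k(t)=(t-p_k(x))^+$ otherwise. By (3.3),
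$$\mathfrak a(\Psi_{U'},\Psi_U)\le\sum_k2^k\Big(\int\Psi_{U'}1_U(p_k)|Ap_k|\,d\pi+\int\Psi_{U'}(y)\rho_k(t)\,dJ\Big).$$
Since $p_j\le p_k+(k-j)$ for $j<k$, we have
$$\Psi_{U'}\le2^{k+1}+2\sum_{j\ge k}2^j(p_j-t)^+.$$
The last sum vanishes where $p_k\le t$.

Suppose that $\rho_k(t)>0$ and $p_j(y)>t$ for some $j\ge k$. Then $p_k(y)>t$, so $p_j(x)\le p_k(x)<t$. Therefore $\rho_k(t)\le\rho_j(t)$ and $p_j(y)-t\le|\nabla p_j|$. On every edge we thus have
$$\Psi_{U'}(y)\rho_k(t)\le2^{k+1}\rho_k(t)+2\sum_{j\ge k}2^j|\nabla p_j|\rho_j(t).$$
It follows that
$$\mathfrak a(\Psi_{U'},\Psi_U)\le2\sum_k4^k\int1_U(p_k)|Ap_k|\,d\pi+e(t), \tag{3.9}$$
where $e(t)=4\sum_k4^k\int(1+|\nabla p_k|)\rho_k(t)\,dJ$.

Now $\int_0^\infty\rho_k(t)\,dt=\frac12(\nabla p_k)^2$. For $q=2,3$, Hölder's inequality and $|\nabla\chi_j|\le1$ give
$$|\nabla p_k|^q\lesssim\sum_{j\ge k}2^{j-k}(\nabla\chi_j)^2.$$
By (3.6), $\int_0^\infty e(t)\,dt\lesssim\sum_j4^j\|\chi_j\|^2\lesssim\Sigma$.

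*Step 3: iteration.* Choose $a\in(0,1)$ such that the points $t_i=i-1+a$, $i\ge1$, satisfy $\sum_ie(t_i)\lesssim\Sigma$, and put $t_0=0$. Choose the integer $q$ with $n+1\le2^q<2(n+1)$. For $0\le j\le q$, let $E_j$ be the sum of $\|\Psi_U\|^2$ over the intervals
$$U=(t_{(i-1)2^j},t_{i2^j}],\qquad1\le i\le2^{q-j}.$$
By (3.2) and (3.9), $E_{j+1}\le\kappa E_j+O(\Sigma)$. Together with (3.8), this gives
$$E_q\lesssim\kappa^qn^\varepsilon\Sigma\lesssim n^{1-2\alpha+\varepsilon}\Sigma.$$
Since $t_{2^q}\ge n$, we have $E_q=4\|\sum_k2^k\chi_k\|^2$. ∎

### 3.3. The main estimate

For a dyadic interval $I=[z_I,z_I+|I|)$ of $\mathbb R$, put
$$I_s=\{z:(3-s)|I|\le|z-z_I|\le(9+s)|I|\},\qquad I^*=I_{3/2}.$$

**Proposition 3.2.** *Let $f$ be bounded and measurable, and let $I$ range over a finite family of dyadic intervals. Let $\theta_I\in C^2(\mathbb R)$ vanish off $I_0$ and satisfy $|\theta_I^{(j)}|\le|I|^{1-j}$ for $j=0,1,2$. Let $h_I:S\to[0,1]$ be measurable, with*
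$$Ah_I\le0\ \text{ on }\{f\in I^*\},\qquad\sum_Ih_I1_{I^*}(f)\le1.$$
*Then $\big\|\sum_I\theta_I(f)h_I\big\|\lesssim\|f\|$.*

*Proof.* Take $\xi,\xi'$ from (3.7) for $u=f$, and put
$$\Xi=|\nabla f|+|\xi|+|\xi'|,\qquad\gamma(D)=\int(1_D(x)+1_D(y))\,\Xi^2\,dJ.$$
Then $\gamma(S)\lesssim\|f\|^2$.

Call an edge *near* $I$ if $f\in I_1$ at one of its endpoints, and *long* if $|\nabla f|>|I|/2$. Let $L_I$ be the set of long edges near $I$, and set
$$e_I=\int h_I1_{I^*}(f)\,d\gamma+|I|\int_{L_I}\Xi\,dJ.$$
An edge is near a bounded number of intervals of each length, so $\sum_I|I|1_{L_I}\lesssim|\nabla f|$. Hence
$$\sum_Ie_I\lesssim\|f\|^2. \tag{3.10}$$

In Steps 1–3 we fix $I$, omit it from $h$ and $\theta$, and write $\lambda=|I|$ and $\bar h=h(x)\vee h(y)$. If a near edge is not long, then $f\in I^*$ at both endpoints. Therefore
$$\int_{\text{near, not long}}\bar h\,\Xi^2\,dJ\le e_I,\qquad\int_{\text{near}}\bar h\,(|\nabla f|\wedge\lambda)\,\Xi\,dJ\le e_I. \tag{3.11}$$

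*Step 1: a Caccioppoli estimate.* We show that
$$\int_{\{f\in I_0\}}h^\varepsilon|Ah|\,d\pi+\int_{\{f(y)\in I_0\}}\mathcal I(h)\,dJ\lesssim\lambda^{-2}e_I. \tag{3.12}$$
Choose a smooth $\omega\ge0$, equal to $\lambda$ on $I_0$ and to $0$ off $I_1$, with $|\omega^{(j)}|\lesssim\lambda^{1-j}$ for $j\le2$. Put $G=\omega^2$, $H=h^{1+\varepsilon}$ and
$$\Gamma=\int G(f)h^\varepsilon|Ah|\,d\pi+\int G(f(y))\,\mathcal I(h)\,dJ<\infty.$$
Since $Ah\le0$ where $G(f)\ne0$, (3.5) gives
$$\tfrac\varepsilon2\Gamma\le-\mathfrak a(G(f),H)=\int H(x)\nabla G(f)\,dJ.$$

We have $|G'|\lesssim\omega\lesssim\lambda$ and $|G''|\lesssim1$. So $\nabla G(f)-G'(f(x))\nabla f$ is $O(|\nabla f|(|\nabla f|\wedge\lambda))$ on near edges and vanishes on the others. By (3.11) and (3.7),
$$\int H(x)\nabla G(f)\,dJ=-\mathfrak a(f,HG'(f))+O(e_I)=-\int\xi'\,\nabla(HG'(f))\,dJ+O(e_I).$$

Write $\nabla(HG'(f))=H(x)\nabla G'(f)+G'(f(y))\nabla H$. The first term contributes $O(e_I)$ by (3.11). So does the second on long edges, where we use $|\nabla H|\le1$. On the remaining edges,
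$$|\nabla H|\le2\bar h^\varepsilon|\nabla h|\le2\bar h^{1/2}\mathcal I(h)^{1/2},$$
so the second term contributes $O((\Gamma e_I)^{1/2})$. Hence $\Gamma\lesssim e_I+(\Gamma e_I)^{1/2}$, which proves (3.12).

*Step 2: slicing according to the size of $h$.* Fix a smooth $\varphi:\mathbb R\to[0,1]$, supported in $[\frac12,2]$, with $\sum_{l\ge0}\varphi(2^ls)=1$ for $0<s\le1$. For $l\ge0$ put $\delta=2^{-l}$, $B(s)=s\varphi(s/\delta)$, and
$$b=B(h),\qquad\psi=\theta(f)b,\qquad g=\theta'(f)b,\qquad D=\{f\in I_0,\ \delta/2\le h\le2\delta\}.$$
Both $\psi$ and $g$ vanish off $D$, and $\delta\gamma(D)\le2e_I$. We have $0\le B\le2\delta$, $|B'|\lesssim1$ and $|B''|\lesssim1/\delta$.

On every edge,
$$(\nabla b)^2\lesssim\delta^{1-\varepsilon}\mathcal I(h),\qquad|\rho_B(h(x),h(y))|\lesssim\delta^{-\varepsilon}\mathcal I(h). \tag{3.13}$$
If $\bar h\le4\delta$, this follows from the bounds on $B'$ and $B''$. If $\bar h>4\delta$, there are two cases. Either $h>2\delta$ at both endpoints and the left sides vanish, or $|\nabla h|\ge\bar h/2$ and $\mathcal I(h)\ge\bar h^{1+\varepsilon}/4$. In the latter case the left sides are $O(\delta^2)$ and $O(\bar h)$, and (3.13) follows.

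By (3.3), (3.12) and (3.13),
$$\int_D|Ab|\,d\pi\lesssim\lambda^{-2}\delta^{-\varepsilon}e_I,\qquad\int_{\{f(y)\in I_0\}}(\nabla b)^2dJ\lesssim\lambda^{-2}\delta^{1-\varepsilon}e_I. \tag{3.14}$$
Now use $\nabla\psi=\theta(f(y))\nabla b+b(x)\nabla\theta(f)$ and the same identity for $g$. From $b^2\le2\delta h$, (3.11) and (3.14), we obtain
$$\|\psi\|^2+\lambda^2\|g\|^2\lesssim\delta^{1-\varepsilon}e_I. \tag{3.15}$$

We also have
$$\nabla\psi=\theta(f(y))\nabla b+g(y)\nabla f+O\big(\delta\lambda^{-1}(\nabla f)^2+|\nabla b||\nabla f|\big).$$
Condition on $y$, and use (3.14), the Cauchy–Schwarz inequality and $\delta\gamma(D)\le2e_I$. This gives
$$\int_D|A\psi-gAf|\,d\pi\lesssim\lambda^{-1}\delta^{-\varepsilon}e_I.$$
If $v$ is bounded and vanishes off $D$, then by (3.7),
$$\Big|\int vg\,Af\,d\pi\Big|=\Big|\int\xi\,\nabla(vg)\,dJ\Big|\lesssim\gamma(D)^{1/2}\big(\delta\|v\|+\|v\|_\infty\|g\|\big).$$
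Together with (3.15), the last two estimates show that, for such $v$,
$$|\mathfrak a(v,\psi)|\lesssim\lambda^{-1}\delta^{-\varepsilon}e_I\|v\|_\infty+\delta\,\gamma(D)^{1/2}\|v\|. \tag{3.16}$$

*Step 3: an obstacle problem.* Let $\tau=\lambda\delta^{1+2\varepsilon}$ and $\mathcal K=\{v\in L^2(\pi):|v|\le\tau1_D\}$. This set is closed, bounded and convex, and the map $w\mapsto A(w-\psi)$ is continuous and monotone on $L^2(\pi)$. The existence theorem for monotone variational inequalities [13, Chapter III] therefore gives $w\in\mathcal K$ with
$$\mathfrak a(v-w,\psi-w)\le0\qquad\text{for all }v\in\mathcal K.$$
Taking the supremum over $v$, we find
$$\tau\int_D|A(\psi-w)|\,d\pi=\mathfrak a(w,\psi)-\|w\|^2.$$
In particular $\|w\|^2\le\mathfrak a(w,\psi)$, and (3.16) gives
$$\delta^{-1}\|w\|^2\lesssim\delta^\varepsilon e_I+\delta\gamma(D). \tag{3.17}$$
On the other hand, $\mathfrak a(w,\psi)-\|w\|^2\le K^2\|\psi\|^2/4$ by (3.1). By (3.4) and (3.15),
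$$\lambda\,\big\|A\big((\psi-w)^\pm\big)\big\|_1\lesssim\delta^{-3\varepsilon}e_I. \tag{3.18}$$

*Step 4: summation.* We restore the indices $I$ and $l$. Then $\sum_I\theta_I(f)h_I=\sum_{I,l}\psi_{I,l}$. This series and $\sum w_{I,l}$ converge uniformly. The hypothesis on $\sum_Ih_I1_{I^*}(f)$ gives
$$\sum_{I,l}2^{-l}1_{D_{I,l}}\le4.$$
Applying the Cauchy–Schwarz inequality on each edge, and then (3.17) and (3.10), we get
$$\Big\|\sum_{I,l}w_{I,l}\Big\|^2\le8\sum_{I,l}2^l\|w_{I,l}\|^2\lesssim\|f\|^2.$$

Next fix $l$ and a sign. The function $\psi_{I,l}-w_{I,l}$ vanishes off $D_{I,l}$ and is bounded by $3\delta|I|$. So, for a suitable absolute constant $c_0$, the functions
$$\chi_k=(c_0\delta2^k)^{-1}\sum_{|I|=2^k}(\psi_{I,l}-w_{I,l})^\pm$$
take values in $[0,1]$. At most $2/\delta$ of them are nonzero at any point. By (3.18) and (3.10), $\sum_k4^k\|A\chi_k\|_1\lesssim\delta^{-1-3\varepsilon}\|f\|^2$. Lemma 3.1 now yields
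$$\Big\|\sum_I(\psi_{I,l}-w_{I,l})^\pm\Big\|^2\lesssim\delta^2\,\delta^{\alpha-1}\,\delta^{-1-3\varepsilon}\|f\|^2=2^{-\varepsilon l}\|f\|^2.$$
These norms are summable over $l$, which completes the proof. ∎

## 4. Proof of Theorem 1.2

We begin in discrete time. Keep the setting of Section 3, and suppose that $S$ contains a point $\partial$ with $\inf_{x\neq\partial}Q(x,\{\partial\})>0$.

Let $(Y_n)_{n\ge0}$ be a Markov chain relative to a filtration $(\mathcal G_n)$, under a finite measure $\mathbf P$. It moves according to $Q$ until its first visit $\ell$ to $\partial$, and then stays there. Assume that
$$\sum_n\mathbf P(Y_n\in B)\le\pi(B)\qquad\text{for }B\subset S\setminus\{\partial\}. \tag{4.1}$$
Fix finite stopping times $\tau_0\le\dots\le\tau_r$, and write $\Delta_iu=u(Y_{\tau_{i+1}})-u(Y_{\tau_i})$.

**Lemma 4.1.** *Let $u,f\in L^2(\pi)$ vanish at $\partial$, with $f$ taking finitely many values. Then*
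$$\mathbf E\sum_i(\Delta_iu)^2\lesssim\|u\|^2. \tag{4.2}$$
*If $\mathbf P$ has mass at most $1$, then*
$$\mathbf E\max_j\Big|\sum_{i<j}f(Y_{\tau_i})\Delta_iu\Big|\lesssim(\|f\|+\|f\|_\infty)\|u\|. \tag{4.3}$$

*Proof.* Write $\sum^{(i)}$ for the sum over $\tau_i\le n<\tau_{i+1}\wedge\ell$. The integrability needed below follows from (4.1).

*Step 1.* We show that, for $\mathcal G_{\tau_i}$-measurable $a_i\in[-1,1]$,
$$\Big|\mathbf E\sum_ia_i{\sum}^{(i)}\big(f(Y_n)-f(Y_{\tau_i})\big)(Qu-u)(Y_n)\Big|\lesssim\|f\|\,\|u\|. \tag{4.4}$$
By splitting $a_i$ into its positive and negative parts, we may assume $a_i\ge0$.

Fix a smooth $\eta:\mathbb R\to[0,1]$, equal to $0$ on $[-3,3]$ and to $1$ off $[-4,4]$. For a dyadic interval $I$ with parent $I'$, put
$$\eta_I(z)=\eta\Big(\frac{z-z_I}{|I|}\Big)-\eta\Big(\frac{z-z_{I'}}{|I'|}\Big).$$
This vanishes off $I_0$. By telescoping, $\sum_{I\ni z'}\eta_I(z)=1$ for $z\ne z'$. Therefore
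$$z-z'=\sum_I(z-z_I)\eta_I(z)\,1_I(z')-\sum_I|I|\eta_I(z)\,\frac{z'-z_I}{|I|}1_I(z').$$
Up to an absolute factor, each of these two sums has the form $\sum_I\theta_I(z)g_I(z')$, with $\theta_I$ as in Proposition 3.2 and $0\le g_I\le1_I$. Only finitely many $I$ contribute when $z$ and $z'$ are values of $f$.

For either sum, define the adapted process
$$H^I_n=1_{\{n<\ell\}}\sum_ia_i1_{\{\tau_i\le n<\tau_{i+1}\}}\,g_I(f(Y_{\tau_i})).$$
Let $h_I$ be the density with respect to $\pi$ of the measure $B\mapsto\mathbf E\sum_nH^I_n1_B(Y_n)$. By (4.1), $0\le h_I\le1$. If $z'\in I$ and $z\in I^*$, then $|I|/2\le|z-z'|\le12|I|$. Hence $\sum_Ih_I1_{I^*}(f)\le5$.

Suppose that $f(Y_n)\notin I$ and $H_n^I>0$. The relevant index $i$ then has $\tau_i<n$, so $n\ge1$ and $H^I_n=H^I_{n-1}$. Consequently, for $B\subset\{f\notin I\}$,
$$\int_Bh_I\,d\pi\le\mathbf E\sum_{n\ge1}H^I_{n-1}1_B(Y_n)=\int h_I(x)1_B(y)\,dJ.$$
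This says that $Ah_I\le0$ on $\{f\notin I\}$, a set containing $\{f\in I^*\}$.

Proposition 3.2, applied to $h_I/5$, shows that $\phi=\sum_I\theta_I(f)h_I$ satisfies $\|\phi\|\lesssim\|f\|$. The contribution of our sum to (4.4) is $\int\phi\,(Qu-u)\,d\pi=-\mathfrak a(u,\phi)$. So (4.4) follows from (3.1).

*Step 2.* Suppose that $u$ takes finitely many values, and let $D_n=u(Y_{n+1})-u(Y_n)$. Then
$$(\Delta_iu)^2={\sum}^{(i)}\Big[2\big(u(Y_n)-u(Y_{\tau_i})\big)D_n+D_n^2\Big].$$
By (4.1), $\mathbf E\sum_nD_n^2\le2\|u\|^2$. Hence (4.4), with $f=u$ and $a_i=1$, gives (4.2). The general case follows by approximation and Fatou's lemma.

*Step 3.* Take $\xi'$ from (3.7). On functions vanishing at $\partial$, the norm $\|\cdot\|$ is equivalent to that of $L^2(\pi)$, by the assumption on $Q(x,\{\partial\})$. The Lax–Milgram theorem gives such a function $w$ with
$$\mathfrak a(w,v)=\int\xi'f(y)\nabla v\,dJ\quad\text{for all }v,\qquad\|w\|\lesssim\|f\|_\infty\|u\|.$$
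Put $b=-J[\xi'\nabla f\mid x]$, so that $\|b\|_1\lesssim\|f\|\|u\|$. Since $\nabla(fv)=f(y)\nabla v+v(x)\nabla f$, we have $\mathfrak a(u,fv)=\mathfrak a(w,v)-\int vb\,d\pi$. That is,
$$f\,(Qu-u)=Qw-w+b.$$

Let $d_i=f(Y_{\tau_i})\Delta_iu-\Delta_iw$ and $\bar d_i=\mathbf E[d_i\mid\mathcal G_{\tau_i}]$. The last identity gives
$$\bar d_i=\mathbf E\Big[{\sum}^{(i)}\Big(b(Y_n)-\big(f(Y_n)-f(Y_{\tau_i})\big)(Qu-u)(Y_n)\Big)\,\Big|\,\mathcal G_{\tau_i}\Big].$$
Taking $a_i=\operatorname{sign}\bar d_i$ in (4.4), we get $\mathbf E\sum_i|\bar d_i|\lesssim\|f\|\|u\|$. By Doob's inequality and (4.2),
$$\mathbf E\max_j\Big|\sum_{i<j}(d_i-\bar d_i)\Big|^2\le4\,\mathbf E\sum_id_i^2\lesssim\|f\|_\infty^2\|u\|^2.$$

It remains to bound $w^*=\max_j|w(Y_{\tau_j})-w(Y_{\tau_0})|$. Apply (4.2) to the pair formed by $\tau_0$ and the first $\tau_j$ at which this difference exceeds $s$, taking $\tau_r$ if there is none. This gives $\mathbf P(w^*>s)\lesssim\|w\|^2/s^2$. As the mass is at most $1$, $\mathbf Ew^*\lesssim\|w\|$. These three bounds prove (4.3). ∎

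*Proof of Theorem 1.2.* Let $\mu\le m$ be finite. Let $\sigma_0<\sigma_1<\cdots$ be the jump times of a Poisson process of rate $\beta$, and let $\mathbf e$ be a standard exponential variable, these being independent of each other and of $X$. Put $Y_n=X_{\sigma_n}$ if $\sigma_n<\mathbf e$, and $Y_n=\partial$ otherwise.

Let $\mathcal G_n$ be generated by the path of $X$ up to $\sigma_n$, together with $\sigma_j$ and $\{\sigma_j<\mathbf e\}$ for $j\le n$. Relative to this filtration, $Y$ is a Markov chain with kernel $R^\beta$ on $E$. Moreover,
$$\sum_n\mathbf P_\mu(Y_n\in B)=\beta\,\mu R_1(B)\le\beta\,m(B)\qquad\text{for }B\subset E.$$
The times $\tau_i=\min\{n:\sigma_n>T_i\}$ are stopping times of $(\mathcal G_n)$.

Take a Borel set $G$ with $0<m(G)<\infty$. Put $S=G\cup\{\partial\}$ and $\pi=\beta m$ on $G$. For $x\in G$, let $Q(x,\cdot)$ equal $R^\beta(x,\cdot)$ on $G$, and send the remaining mass, which is at least $1/(\beta+1)$, to $\partial$. Since $mR^\beta\le m$, the measure $\nu=\pi|_G-(\pi|_GQ)|_G$ is positive. Setting $\pi(\{\partial\})=\nu(G)$ and $Q(\partial,\cdot)=\nu/\nu(G)$, we obtain $\pi Q=\pi$.

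The form $\mathfrak a$ is unchanged when constants are added to its arguments, and it equals $\mathcal E^\beta$ on functions vanishing off $G$. So (3.1) holds by Lemma 2.1. Lemma 4.1 therefore applies to $Y$ killed on leaving $G$.

Now let $G\uparrow E$. Approximate $u$ and $f$, pointwise and in $L^2(m)$, by finitely valued functions that vanish off $G$ and are dominated by $|u|$ and $|f|$. The chain visits only finitely many points, and $\mathcal E^\beta$ is continuous on $L^2(m)$. Fatou's lemma and Lemma 2.1 give (4.2) and (4.3) for $Y$ itself, with $\|u\|_{\mathcal F}$ and $\|f\|_{\mathcal F}$ in place of $\|u\|$ and $\|f\|$. The constants do not depend on $\beta$.

Finally let $\beta\to\infty$. The overshoot $\sigma_{\tau_i}-T_i$ is exponential with rate $\beta$. By (P1), on the event $\{\mathbf e>t\}$ we have $u(Y_{\tau_i})\to u(X_{T_i})$ and $f(Y_{\tau_i})\to f(X_{T_i})$ in measure. This event is independent of $X$ and has probability $e^{-t}$. Fatou's lemma gives (1.2), and gives (1.1) for $\mathbf E_\mu$. Letting $\mu\uparrow m$ completes the proof. ∎

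## 5. Proof of Theorem 1.1

Fix a measure $\mu\le m$, equivalent to $m$, of mass at most $1$. Until the last paragraph of this section, $f\in\mathcal F$ is bounded.

A *finite partition in $[0,t]$* is a family of stopping times $T_0\le\dots\le T_r\le t$; we do not require $T_0=0$. For such a $\Pi$ and $v\in\mathcal F$, put
$$\Lambda(v,\Pi)=\sup_s|S^\Pi_s(f,N^v)|+\sup_sV^\Pi_s(N^v)^{1/2}.$$
Then
$$\mathbf E_\mu\Lambda(v,\Pi)\le c(f,t)\,\|v\|_{\mathcal F}, \tag{5.1}$$
with a constant independent of $\Pi$ and $v$.

To see this, write $N^v=v(X)-v(X_0)-M^v$. At the partition points, Theorem 1.2 controls the contribution of $v(X)$, while Doob's inequality and (P1) control that of $M^v$. Passing to all $s$ costs at most $2(1+\|f\|_\infty)\sup_{s\le t}|N^v_s|$. The expectation of this supremum is bounded in the same way, because (1.1) applied to a first passage time gives
$$\mathbf P_\mu\Big(\sup_{s\le t}|v(X_s)-v(X_0)|>a\Big)\le ce^t\|v\|_{\mathcal F}^2/a^2.$$

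The next lemma produces an exceptional set that is independent of the partitions. It relies on the fact that (5.1) allows a partition to start at a hitting time and to depend on the point hit.

**Lemma 5.1.** *Let $v_j$ be functions as in (P2), with $\|v_j\|_{\mathcal F}\le2^{1-j}$. Let $W_j^t(x)$ be the supremum of $\mathbf E_x\Lambda(v_j,\Pi)$ over all finite partitions in $[0,t]$. Then, for q.e. $x$, $\sum_jjW^t_j(x)<\infty$ for all $t$.*

*Proof.* We may fix an integer $t$. For rational $s$, let $\mathcal A_s$ be the countable algebra generated by the events $\{X_q\in O\}$, where $q\le s$ is rational and $O$ belongs to a countable base of $E\cup\{\partial\}$. Let $\Pi^1,\Pi^2,\dots$ list the finite partitions in $[0,t]$ whose times take finitely many rational values and satisfy $\{T_i\le s\}\in\mathcal A_s$ for all rational $s$.

Any finite partition can be approximated from the right by partitions with finitely many rational values. Each of these agrees with some $\Pi^k$ off an event of arbitrarily small $\mathbf P_x$-probability. If $f(X)$ is $\mathbf P_x$-a.s. right continuous, Fatou's lemma therefore shows that $W^t_j(x)$ equals
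$$W_j(x):=\sup_k\mathbf E_x\Lambda(v_j,\Pi^k).$$
This holds for q.e. $x$, and $W_j$ is a Borel function.

Let $F$ be a compact subset of the Borel set $Z=\{\sum_jjW_j=\infty\}$, and let $\sigma$ be its hitting time. Fix $s>0$, $j$ and $n$. Let $k(x)$ be the first index maximizing $\mathbf E_x\Lambda(v_j,\Pi^k)$ over $k\le n$.

On $\{\sigma\le s\}$, use the partition $\sigma+\Pi^{k(X_\sigma)}\circ\vartheta_\sigma$, where $\vartheta$ is the shift. Elsewhere let all the times equal $s+t$. After repeating last times to equalize the lengths, this is a finite partition in $[0,s+t]$. Apply (5.1) and the strong Markov property, and let $n\to\infty$. We obtain
$$\mathbf E_\mu[W_j(X_\sigma);\,\sigma\le s]\le c(f,s+t)\,2^{1-j}.$$
Multiply by $j$ and sum. Since $X_\sigma\in F$ when $\sigma<\infty$, it follows that $\mathbf P_\mu(\sigma\le s)=0$ for all $s$.

The hitting time of a Borel set is $\mathbf P_\mu$-a.s. the decreasing limit of the hitting times of a sequence of compact subsets [9, Appendix A.2]. Hence $Z$ is exceptional. ∎

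*Proof of Theorem 1.1.* For $0<\delta\le1$ put
$$O_\delta(t)=\sqrt{t\delta}+2\|f\|_\infty\delta+\int_0^t\operatorname{osc}\big(f(X);[s,s+\delta]\big)\,ds.$$
Since $f(X)$ is càdlàg, $O_\delta(t)\downarrow0$ as $\delta\downarrow0$. If $C$ is $L$-Lipschitz on $[0,t]$ and $f*C$ is the Lebesgue–Stieltjes integral, then pathwise
$$\Theta^\Pi_t(f,C)\le L\,O_\delta(t)\qquad\text{whenever }|\Pi|_t\le\delta. \tag{5.2}$$

*The case $C=N^u$.* Choose $u_n$ as in (P2), with $\|u-u_n\|_{\mathcal F}\le2^{-n}$ and with the convergences in (P3) holding along the whole sequence. Each $N^{u_n}$ is Lipschitz with a deterministic constant $L_n\ge1$. Apply Lemma 5.1 to $v_j=u_{j+1}-u_j$. Take $x$ outside the exceptional sets of that lemma and of (P1)–(P3).

By (5.2) along deterministic partitions and Fatou's lemma, $\mathbf E_x\sup_{s\le t}|(f*N^{v_j})_s|\le W^t_j(x)$. Any random partition, stopped at $t$, is a limit of finite ones. Hence $\mathbf E_x\Theta^\Pi_t(f,N^{v_j})\le2W^t_j(x)$ for every random partition $\Pi$. Since $\Theta$ is subadditive in its second argument, (P3) gives
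$$\mathbf E_x\Theta^\Pi_t(f,N^u-N^{u_n})\le2\sum_{j\ge n}W^t_j(x). \tag{5.3}$$
Also, by (5.2), on the event $\{|\Pi|_t\le\delta\}$,
$$\Theta^\Pi_t(f,N^u)\le L_nO_\delta(t)+\Theta^\Pi_t(f,N^u-N^{u_n}). \tag{5.4}$$
Letting the mesh tend to $0$ and then $n\to\infty$ proves (i), without the restriction $t<\zeta$.

For (ii), let $o_\delta(y)=\mathbf E_y\operatorname{osc}(f(X);[0,\delta])$. This is bounded and decreases to $0$ q.e. as $\delta\downarrow0$. So we can choose $\delta_n\in(0,1]$ with
$$\sum_nL_n\Big(\sqrt{\delta_n}+\int R_1o_{\delta_n}\,d\mu\Big)<\infty.$$
The function $\sum_nL_nR_1o_{\delta_n}$ is $1$-excessive and finite $m$-a.e., hence finite q.e. The integral in $O_\delta(t)$ has $\mathbf P_x$-expectation at most $e^tR_1o_\delta(x)$. Therefore, for q.e. $x$, $L_nO_{\delta_n}(t)\to0$ $\mathbf P_x$-a.s. for all $t$.

By Lemma 5.1, the right side of (5.3) is summable over $n$. Thus $\Theta^{\Pi_n}_t(f,N^u-N^{u_n})\to0$ $\mathbf P_x$-a.s. for any sequence $(\Pi_n)$. Now (5.4) proves (ii).

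*The general case.* The process $\int_0^\cdot u(X_s)\,ds$ is locally Lipschitz by (P1), so (5.2) applies to it. Hence (i) and (ii) hold for each pair $(f_k,C^k)$ in (P4), with some exceptional set $\mathcal Z_k$ and some numbers $\delta_n^{(k)}$. Put $\delta_n=\min_{k\le n}\delta^{(k)}_n$. Let $\mathcal Z$ be an exceptional set, not hit from outside, containing all the $\mathcal Z_k$, the exceptional sets in (P4), and $E\setminus\bigcup_kG_k$. For $x\notin\mathcal Z$ and all large $k$,
$$\Theta^\Pi_t(f,C)=\Theta^\Pi_t(f_k,C^k)\qquad\mathbf P_x\text{-a.s. on }\{t<\tau_{G_k}\}.$$
These events increase to $\{t<\zeta\}$, and the theorem follows. ∎

## 6. Proof of Propositions 1.3 and 1.4

*Proof of Proposition 1.3.* For the martingale $M^u$, the Riemann sums and the sums of squares converge to $\int f(X_{s-})\,dM^u_s$ and $[M^u]$, by [22, Theorems II.21 and II.22]. Theorem 1.1 gives $S^{\Pi_n}(f,N^u)\to f*N^u$ and $V^{\Pi_n}(N^u)\to0$. The mixed term in $V^{\Pi_n}(u(X))$ tends to $0$ by the Cauchy–Schwarz inequality. ∎

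*Proof of Proposition 1.4.* We work under $\mathbf P_0$. Let $W$ be a Brownian motion independent of $X$. We first show that, for each $k$, the sums $S^\Pi_1(f,W)$ are a.s. unbounded over the partitions of $[0,1]$ of mesh less than $1/k$.

Fix $L>0$. By scaling and Blumenthal's zero–one law, for each $s$ there are a.s. arbitrarily small $h>0$ with
$$(X_{s+h}-X_s)(W_{s+2h}-W_{s+h})>Lh.$$
By Fubini's theorem and Vitali's covering theorem, there are a.s. finitely many disjoint such intervals $[s,s+2h]\subset[0,1]$, each shorter than $1/k$, of total length at least $1/2$. Complete them to a partition of mesh less than $1/k$ without subdividing them. Inserting their midpoints increases the Riemann sum by more than $L/4$. Since $L$ is arbitrary, the claim follows.

By continuity, partitions with rational points suffice. So there is a finite family $\mathcal Q_k$ of deterministic partitions of mesh less than $1/k$ such that
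$$\max_{\Pi\in\mathcal Q_k}|S^\Pi_1(f,W)|>k$$
with probability greater than $1/2$. List the members of $\mathcal Q_1,\mathcal Q_2,\dots$ as $(\Pi_n)$.

For $u$ in the Banach space $H^1(\mathbb R/2\pi\mathbb Z)$, we have $N^u=u(X)-u(X_0)-\int u'(X)\,dX$. The linear maps $u\mapsto S^{\Pi_n}_1(f,N^u)$ are continuous in probability. Suppose that their supremum in absolute value were a.s. finite for every $u$. By Banach's principle [10, Chapter 1], we would then have
$$\mathbf P_0\Big(\sup_n|S^{\Pi_n}_1(f,N^u)|>k\Big)\to0\qquad\text{as }k\to\infty, \tag{6.1}$$
uniformly for $u$ in bounded sets.

Consider the bounded sequence $u_j(x)=\sqrt2\,j^{-1}\sin jx$, which tends to $0$ uniformly. By the occupation formula and the Riemann–Lebesgue lemma,
$$\int_0^tu_j'(X_s)^2\,ds\to t,\qquad\int_0^tu_j'(X_s)\,ds\to0.$$
The martingale central limit theorem shows that $(X,N^{u_j})$ converges in law to $(X,W)$. For each $k$, the probability in (6.1) therefore exceeds $1/2$ for $u=u_j$ with $j$ large. This contradicts (6.1). ∎
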